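\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\eqs}{=^{*}}
\newcommand{\rest}{\mathbin{\restriction}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\OCAMA}{\mathrm{OCA}_{\mathrm T}+\mathrm{MA}_{\aleph_1}}

\title[A non-trivial automorphism from a generic involution]{A non-trivially non-trivial automorphism from a generic involution}
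\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Po\'or and Zhang: an inaccessible cardinal $\kappa$ can carry an automorphism of $\Pw(\kappa)/\fin$ that is trivial on every set of size less than $\kappa$ and on no set of size $\kappa$, even modulo bounded sets. We add a Cohen generic involution of $\kappa$ and pass to an inner model that contains its action modulo finite sets, but not the involution itself. The only forcing needed is a product of two $\kappa$-closed posets of partial functions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Every permutation of an infinite cardinal $\kappa$ acts on the Boolean algebra $\Pw(\kappa)/I_\lambda$, where $\lambda\le\kappa$ is an infinite cardinal and $I_\lambda=[\kappa]^{<\lambda}$. The rigidity problem asks whether all automorphisms come from point maps in a similar way. An automorphism $\Phi$ of $\Pw(\kappa)/I_\lambda$ is \emph{trivial on} a set $X\subseteq\kappa$ if some function $h\colon X\to\kappa$ \emph{induces} it there, meaning that
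\[
\Phi([B]_{I_\lambda})=[h[B]]_{I_\lambda}\qquad\text{for all }B\subseteq X.
\]
It is \emph{trivial} if it is trivial on $\kappa$. We write $\fin$ for $I_\omega$.

For $\Pw(\omega)/\fin$ the problem is independent of ZFC. There are non-trivial automorphisms under the Continuum Hypothesis, by Rudin \cite{Rudin}, and there are none in a model of Shelah \cite{Shelah}. Veli\v{c}kovi\'{c} \cite{Velickovic} proved that the Proper Forcing Axiom makes all automorphisms of $\Pw(\kappa)/\fin$ trivial for all $\kappa$. For $\kappa\le\omega_1$ he needed only $\OCAMA$, that is, Todor\v{c}evi\'{c}'s Open Coloring Axiom and Martin's Axiom. By work of Shelah and Stepr\={a}ns \cite{ShSt16} and of Larson and McKenney \cite{LM16}, this weaker hypothesis suffices for every $\kappa$ below the first inaccessible cardinal. The obstacle to going further is an automorphism of the following kind.

\begin{definition}[\cite{ShSt16}]
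For uncountable $\kappa$, a non-trivial automorphism of $\Pw(\kappa)/\fin$ that is trivial on all members of $[\kappa]^{<\kappa}$ is called \emph{non-trivially non-trivial}.
\end{definition}

Shelah and Stepr\={a}ns \cite{ShSt18} showed that one can exist at $\omega_1$. They asked about inaccessible cardinals in \cite[Question 7.4]{ShSt16} and \cite[Question 5.2]{ShSt18}. For inaccessible $\kappa$ with $2^\kappa=\kappa^+$, Kellner and Shelah \cite{KSh} constructed a nowhere trivial automorphism of the coarser quotient $\Pw(\kappa)/I_\kappa$. The question itself was recently settled by Po\'or and Zhang, and the purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}[Po\'or--Zhang \cite{PZ}]\label{thm:main}
Let $\kappa$ be inaccessible. Some forcing extension has an inner model $W$ of \textup{ZFC}, with the same $V_\kappa$ as the ground model, in which $\kappa$ is inaccessible and $\Pw(\kappa)/\fin$ has an automorphism $\Phi$ with the following properties.
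\begin{enumerate}[label=\textup{(\alph*)}]
\item On each $\beta<\kappa$, $\Phi$ is induced by a bijection of $\beta$.
\item For each infinite cardinal $\lambda\le\kappa$, $\Phi$ induces an automorphism $\Phi_\lambda$ of $\Pw(\kappa)/I_\lambda$, and $\Phi_\lambda$ is trivial on no $X\in[\kappa]^\kappa$.
\end{enumerate}
In particular, $\Phi$ is non-trivially non-trivial.
\end{theorem}

When $2^\kappa=\kappa^+$, the model can also be taken to be a cofinality-preserving generic extension of the ground model, as it is in \cite{PZ}; see Remark~\ref{rem:extension}. Since $V_\kappa$ is unchanged, we recover the answer given in \cite{PZ} to a question of Veli\v{c}kovi\'{c}.

\begin{corollary}[\cite{PZ}]\label{cor:oca}
If an inaccessible cardinal is consistent, then so is $\OCAMA$ together with a non-trivial automorphism of $\Pw(\kappa)/\fin$ at the least inaccessible $\kappa$.
\end{corollary}

Po\'or and Zhang first add a coherent sequence of local involutions. They then adjoin an image for each subset of $\kappa$ by an iteration of length $\kappa^+$ with a nonstandard ordering. Much of their proof is spent on this iteration: complete embeddings, strategic closure, density of decided conditions, and a fusion argument for non-triviality.

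We go in the opposite direction, and start from a \emph{trivial} automorphism, given by a generic involution $g$ of $\kappa$. The model $W$ is constructed from a list that records, for each of its sets $X\subseteq\kappa$, the image $g[X]$ with a generic finite error. It is then immediate that $[X]\mapsto[g[X]]$ is an automorphism in $W$ and is trivial on small sets. A finite change in $g$ can be absorbed into the errors without changing the list, and for this reason $W$ cannot recover $g$.

Several ingredients have earlier sources. The idea of finding an incompact object in a submodel of a $\kappa$-Cohen extension goes back to Kunen \cite[\S3]{Kunen78}. The use of involutions and of a $\kappa^+$-list of sets and images follows \cite{PZ}. So does the choice, in \S\ref{sec:symmetry}, of two points with the same membership pattern: our change to $g$ is Case~B of the surgery in \cite[\S4.6]{PZ}, performed only once. The gluing of countable witnesses in \S\ref{sec:nontrivial} is a version of the last step of their proof. What is new is the model $W$ and the symmetry argument, which replace the iteration and its analysis. The proof of Theorem~\ref{thm:main} assumes only textbook facts about forcing and relative constructibility.

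The paper is arranged as follows.
\begin{enumerate}
\item Section~\ref{sec:prelim} proves a lemma on translating Cohen generics.
\item Section~\ref{sec:forcing} defines the forcing and the model $W$.
\item Section~\ref{sec:properties} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:oca}.
\item Section~\ref{sec:remarks} comments on the model and recalls an open question.
\end{enumerate}

\section{Preliminaries, notations}\label{sec:prelim}

We write $A\eqs B$ when $A\sd B$ is finite, and we identify functions with their graphs. A poset is \emph{$\kappa$-closed} if its decreasing sequences of length less than $\kappa$ have lower bounds. Our posets consist of functions ordered by reverse inclusion, and we identify a generic filter with its union.

For a set of ordinals $A$ and a sequence $\vec Y=\langle Y_\eta:\eta<\xi\rangle$ of sets of ordinals, $L[A,\vec Y]$ is the class of sets constructible from the predicates $A$ and $\{(\eta,\alpha):\alpha\in Y_\eta\}$. It is a model of ZFC containing $A$ and $\vec Y$. Its levels and its canonical well-order are absolute, and each level is an initial segment of that order. See \cite{Jech} for this and for the basic theory of forcing.

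Let $M$ be a transitive model of ZFC in which $\kappa$ is inaccessible. In $M$, for $\xi\le\kappa^+$, let
\[
\bC_\xi=\{p: p\text{ is a partial function from $\xi$ to }[\kappa]^{<\omega}\text{ and }|p|<\kappa\},
\qquad \bC=\bC_{\kappa^+}.
\]
These posets are $\kappa$-closed.

\begin{observation}\label{obs:small}
Let $c$ be $\bC$-generic over $M$ and let $\xi\le\kappa^+$. If $e\colon\xi\to[\kappa]^{<\omega}$ lies in $M[c]$ and differs from $c\rest\xi$ in fewer than $\kappa$ places, then $e$ is $\bC_\xi$-generic over $M$.
\end{observation}

Indeed, $\eta\mapsto c(\eta)\sd e(\eta)$ belongs to $M$ by closure. Taking coordinatewise symmetric differences with it is an automorphism of $\bC_\xi$ that carries $c\rest\xi$ to $e$.

We may even change all coordinates, provided each change depends only on earlier coordinates. This is a form of the familiar fact that products and iterations of Cohen forcing agree.

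\begin{lemma}[Translation]\label{lem:translation}
Let $\langle\dot d_\xi:\xi<\kappa^+\rangle\in M$, where $\dot d_\xi$ is a $\bC_\xi$-name for a finite subset of $\kappa$. If $c$ is $\bC$-generic over $M$, then so is the function $c^*$ given by
\[
c^*(\xi)=c(\xi)\sd\dot d_\xi[c\rest\xi].
\]
\end{lemma}

\begin{proof}
Otherwise there are a dense set $D\in M$ and a condition $p\subseteq c$ forcing that $\dot c^*$ extends no member of $D$. We may assume that
\begin{equation}\label{eq:decides}
p\rest\xi\text{ decides }\dot d_\xi\text{ for every }\xi\in\dom(p).
\end{equation}
To arrange this, add to $p$, for each $\xi\in\dom(p)$, a condition contained in $c\rest\xi$ that decides $\dot d_\xi$. Repeat this $\omega$ times. The union is a subset of $c$ of size less than $\kappa$, so it is a condition by closure, and it satisfies \eqref{eq:decides}.

Choose $r\in D$ extending the condition $c^*\rest\dom(p)$. In $M[c]$, define by recursion on $\xi<\kappa^+$
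\[
e(\xi)=
\begin{cases}
r(\xi)\sd\dot d_\xi[e\rest\xi]&\text{if }\xi\in\dom(r),\\
c(\xi)&\text{otherwise.}
\end{cases}
\]
By Observation~\ref{obs:small}, each $e\rest\xi$ is generic, so the recursion makes sense, and $e$ is generic too. By construction $r\subseteq e^*$.

We check by induction that $p\subseteq e$. If $\xi\in\dom(p)$ and $p\rest\xi\subseteq e$, then $\dot d_\xi[e\rest\xi]=\dot d_\xi[c\rest\xi]$ by \eqref{eq:decides}. Hence $e(\xi)=c^*(\xi)\sd\dot d_\xi[c\rest\xi]=c(\xi)=p(\xi)$. Thus $e$ is a generic extending $p$ for which $e^*$ extends a member of $D$, contrary to the choice of $p$.
\end{proof}

\section{The main forcing and the inner model}\label{sec:forcing}

For the rest of the paper $\kappa$ is inaccessible in $V$. Fix $A\subseteq\kappa^+$ in $V$ with $V_\kappa\subseteq L[A]$. For example, $A$ can be a subset of $\kappa$ coding $(V_\kappa,\in)$.

Let $\bS$ consist of all functions $s\colon\delta\to\delta$, where $\delta<\kappa$ is zero or a limit ordinal, such that
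\begin{itemize}
\item $s\circ s=\mathrm{id}_\delta$ and $s$ has no fixed points;
\item $s[\beta]\eqs\beta$ for every $\beta<\delta$.
\end{itemize}
The union of a chain of fewer than $\kappa$ conditions is a condition. Any condition extends to any larger limit ordinal below $\kappa$, by pairing each new even ordinal with its successor. So $\bS$ is $\kappa$-closed, has size $\kappa$, and adds a fixed-point-free involution $g$ of $\kappa$ with $g[\beta]\eqs\beta$ for all $\beta<\kappa$.

We force with $\bS\times\bC$. This poset is $\kappa$-closed, and it is $\kappa^+$-cc by the $\Delta$-system lemma. It therefore preserves cofinalities, $V_\kappa$, and the inaccessibility of $\kappa$. The poset $\bC$ is the same in $V$ and in $V[g]$. By the product lemma, a pair $(g,c)$ is generic over $V$ exactly when $g$ is $\bS$-generic over $V$ and $c$ is $\bC$-generic over $V[g]$. Fix such a pair. Unless we say otherwise, we work in $V[g,c]$.

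\subsection{The recursive construction}\label{sec:recursion}
Define sequences $\vec X=\langle X_\xi:\xi<\kappa^+\rangle$ and $\vec Y=\langle Y_\xi:\xi<\kappa^+\rangle$ by two rules.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R1} $X_\xi$ is the first subset of $\kappa$, in the canonical well-order of $L[A\cap\xi,\vec Y\rest\xi]$, that is not in $\{X_\eta:\eta<\xi\}$. If there is none, $X_\xi=\emptyset$.
\item\label{R2} $Y_\xi=g[X_\xi]\sd c(\xi)$.
\end{enumerate}
Our model is
\[
W=L[A,\vec Y].
\]

\begin{observation}\label{obs:basic}
The construction has the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{o:Y} Rule \ref{R1} alone computes $\vec X\rest(\xi+1)$ from $A$ and $\vec Y\rest\xi$, uniformly and absolutely. In particular, $\vec X\in W$.
\item\label{o:c} The two rules compute $X_\xi$ from $A$, $g$ and $c\rest\xi$, uniformly and absolutely.
\item\label{o:V} Since $V_\kappa\subseteq W\subseteq V[g,c]$, the models $V$, $W$ and $V[g,c]$ have the same $V_\kappa$. Hence $\kappa$ is inaccessible in $W$, and each subset of $\kappa$ in $W$ has the same cardinality in $W$ as in $V[g,c]$.
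\end{enumerate}
\end{observation}

\section{Main properties of the model}\label{sec:properties}

\begin{lemma}\label{lem:main}
The model $W$ satisfies the following.
\begin{enumerate}[label=\textup{\arabic*)}]
\item $\Pw(\kappa)\cap W=\{X_\xi:\xi<\kappa^+\}$.
\item For each infinite cardinal $\lambda\le\kappa$, the formula
\[
\Phi_\lambda([X]_{I_\lambda})=[g[X]]_{I_\lambda}\qquad(X\in\Pw(\kappa)\cap W)
\]
defines an automorphism of $(\Pw(\kappa)/I_\lambda)^W$ that belongs to $W$. On each $\beta<\kappa$, the automorphism $\Phi:=\Phi_\omega$ is induced by an involution of $\beta$ that belongs to $W$.
\item No subset of $g$ of size $\kappa$ belongs to $W$.
\item If $X\in[\kappa]^\kappa$ and $h\colon X\to\kappa$ belongs to $W$, then $|g[B]\setminus h[B]|=\kappa$ for some $B\subseteq X$ in $W$.
\end{enumerate}
\end{lemma}

We prove the four items in turn.

\subsection{Every set is listed: item 1)}\label{sec:listed}

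\begin{proof}[Proof of \textup{1)}]
This is the least-counterexample argument of Jensen's proof of $\diamondsuit$ in $L$. We know that each $X_\xi$ is in $W$. Suppose that some subset of $\kappa$ in $W$ is not listed, and let $Z$ be the first one in the canonical well-order of $L[A,\vec Y]$. For a large regular $\chi$, take $N\prec H_\chi$ of size $\kappa$ with $\kappa\cup\{\kappa,A,\vec X,\vec Y,Z\}\subseteq N$. Then $\xi=N\cap\kappa^+$ is an ordinal below $\kappa^+$.

The transitive collapse of $N$ fixes the subsets of $\kappa$ in $N$, and sends $A$, $\vec X$, $\vec Y$ to $A\cap\xi$, $\vec X\rest\xi$, $\vec Y\rest\xi$. By elementarity and absoluteness, $Z$ is the first subset of $\kappa$ in $L[A\cap\xi,\vec Y\rest\xi]$ outside $\{X_\eta:\eta<\xi\}$. So $Z=X_\xi$, a contradiction.
\end{proof}

\subsection{The automorphism: item 2)}\label{sec:auto}

\begin{proof}[Proof of \textup{2)}]
We have $g[X_\xi]\eqs Y_\xi\in W$, so by item 1) the algebra $\Pw(\kappa)\cap W$ is closed under $X\mapsto g[X]$. This map is its own inverse, and it preserves Boolean operations and cardinalities. It therefore induces an automorphism $\Phi_\lambda$ of each quotient $(\Pw(\kappa)/I_\lambda)^W$. Moreover,
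\[
\Phi_\lambda=\bigl\{([X_\xi]_{I_\lambda},[Y_\xi]_{I_\lambda}):\xi<\kappa^+\bigr\},
\]
with the classes computed in $W$. Since $\vec X,\vec Y\in W$, we get $\Phi_\lambda\in W$.

Given $\beta<\kappa$, define $f\colon\beta\to\beta$ by $f(\alpha)=g(\alpha)$ if $g(\alpha)<\beta$, and $f(\alpha)=\alpha$ otherwise. Then $f$ is an involution and $f\in V_\kappa\subseteq W$. As $g[\beta]\eqs\beta$, we have $f\eqs g\rest\beta$, so $f$ induces $\Phi$ on $\beta$.
\end{proof}

\subsection{The symmetry argument: item 3)}\label{sec:symmetry}

\begin{proof}[Proof of \textup{3)}]
Suppose that $h\subseteq g$ has size $\kappa$ and is the $\gamma$-th element of $L[A,\vec Y]$. Choose a condition $(s,p)$, with $s\subseteq g$ and $p\subseteq c$, that forces
\begin{equation}\label{eq:forced}
\text{``the $\gamma$-th element of $L[A,\dot{\vec Y}]$ is a subset of $\dot g$'',}
\end{equation}
where $\dot{\vec Y}$ names the sequence defined by \ref{R1} and \ref{R2}. We will find another generic pair $(g',c')$ that extends $(s,p)$ and yields the same $\vec Y$, but has $h\not\subseteq g'$.

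\emph{Changing $g$.} The sets $X_\xi$ and $g[X_\xi]$, for $\xi\in\dom(p)$, cut $\kappa$ into at most $4^{|p|}<\kappa$ pieces. So one piece contains $\kappa$ many points of $\dom(h)\setminus\dom(s)$. Choose two distinct such points $a,b$ with $b\ne g(a)$. Let $\pi$ be the transposition of $a$ and $b$, and put
\[
g'=\pi\circ g\circ\pi.
\]
Conjugation by $\pi$ is an automorphism, lying in $V$, of the dense set of conditions in $\bS$ whose domain contains $a$ and $b$. Hence $g'$ is $\bS$-generic over $V$, and $V[g']=V[g]$. Clearly $g'\eqs g$, and $s\subseteq g'$ because $a,b\notin\dom(s)$. Since $g(b)\notin\{a,b\}$,
\begin{equation}\label{eq:moved}
g'(a)=g(b)\ne g(a)=h(a).
\end{equation}
For $\xi\in\dom(p)$, the choice of $a$ and $b$ ensures that $\pi$ maps each of $X_\xi$ and $g[X_\xi]$ onto itself. Therefore
\begin{equation}\label{eq:same}
g'[X_\xi]=g[X_\xi]\qquad\text{for all }\xi\in\dom(p).
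\end{equation}

\emph{Changing $c$.} For $\xi<\kappa^+$, put
\[
d_\xi=g[X_\xi]\sd g'[X_\xi],\qquad c'(\xi)=c(\xi)\sd d_\xi.
\]
Each $d_\xi$ is finite, because $g'\eqs g$. By Observation~\ref{obs:basic}\ref{o:c}, $d_\xi$ is defined uniformly from $c\rest\xi$ and the parameters $A,g,g'\in V[g]$. This definition gives a sequence of $\bC_\xi$-names $\dot d_\xi$ in $V[g]$, so Lemma~\ref{lem:translation} shows that $c'$ is $\bC$-generic over $V[g]=V[g']$. By \eqref{eq:same}, $p\subseteq c'$. Thus $(g',c')$ is generic over $V$ and extends $(s,p)$.

\emph{Conclusion.} Let $\vec X'$ and $\vec Y'$ be the sequences constructed from $(g',c')$. If $\vec Y'\rest\xi=\vec Y\rest\xi$, then $X'_\xi=X_\xi$ by Observation~\ref{obs:basic}\ref{o:Y}, and so
\[
Y'_\xi=g'[X_\xi]\sd c'(\xi)=g[X_\xi]\sd c(\xi)=Y_\xi.
\]
By induction $\vec Y'=\vec Y$. Hence the $\gamma$-th element of $L[A,\vec Y']$ is $h$, and \eqref{eq:forced} gives $h\subseteq g'$. This contradicts \eqref{eq:moved}.
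\end{proof}

\subsection{Nontriviality: item 4)}\label{sec:nontrivial}

\begin{proof}[Proof of \textup{4)}]
If $|h[X]|<\kappa$, take $B=X$. Otherwise we may shrink $X$ in $W$, keeping its size, so that $h$ is injective. Call a pair $(u,v)$ of countably infinite sets $u\subseteq X$ and $v\subseteq\kappa$ \emph{good} if
\[
v\eqs g[u]\qquad\text{and}\qquad v\cap h[u]=\emptyset.
\]
The first requirement says that $\Phi([u]_\fin)=[v]_\fin$, so the set of good pairs belongs to $W$. In $W$, choose a maximal family $\mathcal F$ of good pairs for which the sets $v\cup h[u]$ are pairwise disjoint. Let $R$ be the union of these sets.

We claim that $|\mathcal F|=\kappa$. If not, then $|R|<\kappa$. The set $\{a\in X:g(a)\ne h(a)\}$ is unbounded in $\kappa$, since otherwise a tail of $h$ would contradict item 3). As $g$ and $h$ are injective, we can pick points $a_n$ ($n<\omega$) in this set, one at a time, so that the sets $\{g(a_n),h(a_n)\}$ are disjoint from $R$ and from each other. Let $u=\{a_n:n<\omega\}$. Then $(u,g[u])$ is good and lies in $V_\kappa\subseteq W$. It can be added to $\mathcal F$, contrary to maximality.

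Now let $B=\bigcup\{u:(u,v)\in\mathcal F\}$, a member of $W$. For each $(u,v)\in\mathcal F$, the set $v$ meets $g[B]$ and is disjoint from $h[B]$. These $\kappa$ many sets $v$ are pairwise disjoint, so $|g[B]\setminus h[B]|=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Observation~\ref{obs:basic}\ref{o:V}, $W$ has the same $V_\kappa$ as $V$, and $\kappa$ is inaccessible in $W$. Item 2) of Lemma~\ref{lem:main} gives $\Phi$, clause (a), and the induced automorphisms $\Phi_\lambda$. Every member of $[\kappa]^{<\kappa}$ is bounded, so $\Phi$ is trivial on it.

Given $X\in[\kappa]^\kappa$ and $h\colon X\to\kappa$ in $W$, the set $B$ of item 4) satisfies
\[
\Phi_\lambda([B]_{I_\lambda})=[g[B]]_{I_\lambda}\ne[h[B]]_{I_\lambda}
\]
for every infinite $\lambda\le\kappa$. This proves (b). The case $\lambda=\omega$, $X=\kappa$ says that $\Phi$ is non-trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:oca}]
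Start in $L$, with $\kappa$ the least inaccessible cardinal. Force $\OCAMA$ with the standard poset of size $\aleph_2$ (see \cite{Todorcevic}), and apply Theorem~\ref{thm:main} over the resulting model. The axiom $\mathrm{OCA}_{\mathrm T}$ concerns separable metric spaces, and $\mathrm{MA}_{\aleph_1}$ reduces to posets of size at most $\aleph_1$. So both depend only on $V_\kappa$, as does the absence of inaccessible cardinals below $\kappa$. All three statements therefore hold in $W$.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:remarks}

The proof made no assumption on $2^\kappa$. Under the assumption used in \cite{PZ}, it also gives a model that contains all of $V$.

\begin{remark}\label{rem:extension}
Suppose that $2^\kappa=\kappa^+$ in $V$, and choose $A\subseteq\kappa^+$ with $H_{\kappa^+}^V\subseteq L[A]$. The intermediate model $V[\vec Y]$ is a generic extension of $V$ (see \cite[Chapter 15]{Jech}). It has the same cofinalities and the same ${<}\kappa$-sequences of ordinals as $V$, because $V[g,c]$ does. We check that it has the same subsets of $\kappa$ as $W$, so that (a) and (b) hold there as well.

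Let $Z\subseteq\kappa$ lie in $V[\vec Y]$. Then $Z\in L[E,\vec Y]$ for some set of ordinals $E\in V$. In $V$, take $N\prec H_\chi$ of size $\kappa$, with $\chi$ large and $\kappa+1\subseteq N$, containing $E$, the forcing, and names for $Z$ and $\vec Y$. By the $\kappa^+$-cc, the elementary submodel $N[g,c]$ of $H_\chi^{V[g,c]}$ has the same ordinals as $N$. Its transitive collapse therefore sends $E$ to some $\bar E\in H_{\kappa^+}^V$. As in \S\ref{sec:listed}, we get $Z\in L[\bar E,\vec Y\rest(N\cap\kappa^+)]\subseteq W$.
\end{remark}

Our automorphism is by design trivialized in an outer model with the same cofinalities, and its non-triviality in $W$ rests on the genericity of $g$ and $c$. The argument does not settle the following question of Po\'or and Zhang.

\begin{question}[{\cite[\S5]{PZ}}]
Assume $V=L$ and let $\kappa$ be the least inaccessible cardinal. Does $\Pw(\kappa)/\fin$ have a non-trivially non-trivial automorphism?
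\end{question}

\end{document}
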